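\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsfonts,amssymb,amsmath,amsthm,algorithmic,algorithm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{question}{Question}

\begin{document}

\title{Locally Optimal Tours in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A traveling salesman tour is \emph{$k$-optimal} if it cannot be shortened by replacing at most $k$ of its edges. Such tours are the possible outputs of the $k$-Opt heuristic. We study their length in Graph TSP, where distances are given by an unweighted graph on $n$ vertices. For every fixed $k$, the approximation ratio was known to be $\Omega(\log n/\log\log n)$, while the best upper bound was about $(\log n/\log\log n)^{3.17}$ and did not improve with $k$.

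We reduce the exponent to $2$ for all $k\ge2$, and to $1+O(1/\log k)$ as $k$ grows. In particular, for every $\eps>0$ there is a fixed $k$ for which $k$-Opt is an $O(\log^{1+\eps}n)$-approximation. For $k\ge\log^{\eps}n$ we determine the ratio up to a constant factor, and we show that it is bounded if and only if $k=\Omega(\log n)$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected unweighted graph on $n$ vertices, with shortest path metric $d$. A \emph{tour} is a Hamiltonian cycle $T$ of the complete graph on $V$, and its \emph{weight} is $w(T)=\sum_{\{u,v\}\in T}d(u,v)$. \emph{Graph TSP} asks for a tour of minimum weight $\OPT$. It is among the most studied special cases of the metric traveling salesman problem.

The $k$-Opt heuristic (Algorithm~\ref{alg:kopt}) starts from any tour, and replaces up to $k$ edges at a time for as long as this reduces the weight. It is the basic local search method for the TSP, and underlies the Lin--Kernighan heuristic \cite{LK73}. Its \emph{approximation ratio} $\rho_k(n)$ is the largest value of $w(T)/\OPT$ over all $k$-optimal tours $T$ in graphs with at most $n$ vertices.

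In general metrics a larger $k$ is known to give a better guarantee: the ratio is $O(n^{1/k})$ for every fixed $k$ \cite{CKT99,Z20}. For Graph TSP, Zhong \cite{Z20} proved that for every fixed $k\ge2$ and $\eps>0$,
\[
\Omega\left(\frac{\log n}{\log\log n}\right)\le\rho_k(n)\le O\left(\Big(\frac{\log n}{\log\log n}\Big)^{\log_29+\eps}\right)~.
\]
To our knowledge these are the best previous bounds. The upper bound uses only $2$-optimality. It was thus left open whether the exponent $\log_29\approx3.17$ can be lowered, and whether any choice of $k$ brings it close to the exponent $1$ of the lower bound. We show that the answer to both questions is yes. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
For $n\ge3$ and $k\ge2$, let $x=\max\{4,(\log n)/k\}$ and $y=x/\log x$. Then
\[
\Omega(y)\le\rho_k(n)\le O(y^{\alpha_k})~,\qquad\text{where}\quad
\alpha_k=\begin{cases}2&k\le45,\\[2pt] 1+3/\log\lfloor(k+8)/6\rfloor&k\ge46.\end{cases}
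\]
The implied constants are absolute, so $k$ may depend on $n$.
\end{theorem}

The upper bound is new, and the lower bound is Zhong's construction. Note that $\alpha_k\le\min\{2,1+12/\log k\}$. Taking $k=2$, every heuristic that outputs a $2$-optimal tour has ratio $O((\log n/\log\log n)^2)$. Taking $k=2^{\lceil12/\eps\rceil}$ gives ratio $O(\log^{1+\eps}n)$, so the optimal exponent tends to $1$ with $k$.

If $k\ge\log^\eps n$ then $y^{\alpha_k-1}=O_\eps(1)$, and the two bounds match. For example, $k=\lceil\sqrt{\log n}\,\rceil$ gives ratio $\Theta(\sqrt{\log n}/\log\log n)$. Also, $\rho_k(n)=O(1)$ exactly when $k=\Omega(\log n)$. We do not determine the exact exponent for an individual fixed $k$; this is discussed in Section~\ref{sec:open}.

\subsection{Proof Overview}

Draw every tour edge as a shortest path in $G$. If the tour is much heavier than $n$, these paths cross each other very often. Zhong \cite{Z20} exploits this by repeatedly contracting clusters of small diameter. The number of clusters drops quickly from one scale to the next, which limits the number of scales. The exponent is determined by how fast the radius grows in comparison with this drop.

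We use $k$-optimality to pass many scales in one round. Given clusters of diameter less than $g$, we cut each drawn path into segments of length $g$, and put one edge between two clusters for each segment. A short cycle in the resulting graph yields a cheaper collection of subtours. Since $G$ is unweighted, these can be patched together at a cost of $2$ each, so the graph must have girth $\Omega(k)$. By the Moore bound, multiplying the radius by $\Theta(k)$ then multiplies the logarithm of the cluster size by $\Theta(k)$. Only a constant factor is lost in each round, and there are about $\log y/\log k$ rounds.

For $k=2$ the constants in this argument matter, so we replace the clusters by a random walk on the drawn paths. We show that making the walk four times longer nearly doubles its entropy, which gives the exponent $2$.

Several ingredients have earlier sources. High girth auxiliary graphs were used for $k$-Opt in general metrics in \cite{Z20}. Representing a heavy edge by a number of auxiliary edges proportional to its weight, while keeping the girth high, is a technique of Elkin, Neiman and Solomon \cite{ENS15} for the greedy spanner. There the copies form a matching near the two endpoints, whereas here they lie consecutively along a path. Doubly exponential cluster growth is standard for near-additive spanners \cite{EP04,TZ06}. Handling irregular degrees through a stationary walk follows Alon, Hoory and Linial \cite{AHL02}.

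\subsection{Related Work}

The worst case study of $k$-Opt goes back to Rosenkrantz, Stearns and Lewis \cite{RSL77}, and was developed by Chandra, Karloff and Tovey \cite{CKT99}. In general metrics the ratio of $2$-Opt is $\sqrt{n/2}$ \cite{HZZ20}, and the bound $O(n^{1/k})$ is tight for fixed $k$ under Erd\H{o}s' girth conjecture \cite{Z20}. In the Euclidean plane the ratio is $\Theta(\log n/\log\log n)$ for every fixed $k$ \cite{BHZ23}.

Other methods give much better guarantees for Graph TSP. The ratio $3/2$ was first improved by Oveis Gharan, Saberi and Singh \cite{OSS11}. Seb\H{o} and Vygen \cite{SV14} obtained $7/5$, and Gupta, Sohrabi and Tun\c{c}el \cite{GST26} recently obtained $89/64$.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a connected unweighted graph on $n\ge3$ vertices. Every tour has $n$ edges of weight at least $1$, and doubling a spanning tree gives a tour, so $n\le\OPT\le2n$. For $C\subseteq V$ let $d(v,C)=\min_{c\in C}d(v,c)$, with $d(v,\emptyset)=\infty$. The \emph{girth} of a multigraph is the least number of edges in a cycle. A loop is a cycle with one edge, and two parallel edges form a cycle with two.

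\subsection{The $k$-Opt Algorithm}

A tour $T$ is \emph{$k$-optimal} if no lighter tour contains all but at most $k$ of the edges of $T$. It is then also $k'$-optimal for every $k'\le k$. The $k$-optimal tours are exactly the possible outputs of Algorithm~\ref{alg:kopt}.

\begin{algorithm}
\caption{$k$-\texttt{Opt}$(G)$}\label{alg:kopt}
\begin{algorithmic}[1]
\STATE Let $T$ be an arbitrary tour.
\WHILE{there is a tour $T'$ with $|T\setminus T'|\le k$ and $w(T')<w(T)$}
\STATE $T\leftarrow T'$.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\subsection{Exchanging Segments}

Fix a tour $T$ and an orientation of it. For each edge $e=(a,b)$ of $T$ let $w(e)=d(a,b)$, and fix a shortest path from $a$ to $b$ in $G$, called the \emph{route} of $e$. A \emph{position} is a pair $\pi=(e,p)$ with $0\le p<w(e)$, and $v(\pi)$ is the vertex reached after $p$ steps along the route of $e$. There are exactly $w(T)$ positions. Since routes are shortest paths,
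\begin{equation}\label{eq:geo}
d\big(v(e,p),v(e,p')\big)=|p-p'|~.
\end{equation}
A \emph{segment} $\sigma$ of length $|\sigma|=g\ge1$ is the part of a route between two positions $(e,p)$ and $(e,p+g)$. Its \emph{tail} is $v(e,p)$, its \emph{head} is $v(e,p+g)$, and these are its two \emph{ends}. Two segments are \emph{disjoint} if they belong to different tour edges, or if their intervals of indices share at most one point. Disjoint segments may still intersect as paths in $G$.

\begin{observation}\label{ob:two}
Let $T$ be $2$-optimal, and let $\sigma,\sigma'$ be segments of different tour edges, with tails $s,s'$ and heads $t,t'$. Then $|\sigma|+|\sigma'|\le d(s,s')+d(t,t')$.
\end{observation}
\begin{proof}
Let the two edges be $e=(a,b)$ and $e'=(a',b')$. Replacing them by $\{a,a'\}$ and $\{b,b'\}$ gives a tour (the same one if $e,e'$ are adjacent). Hence
\[
w(e)+w(e')\le d(a,a')+d(b,b')\le(w(e)-|\sigma|)+(w(e')-|\sigma'|)+d(s,s')+d(t,t')~.\qedhere
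\]
\end{proof}

The next lemma extends this to many segments. It ignores orientations, and allows several segments on one route, at the price of a small additive term.

\begin{lemma}\label{lem:exchange}
Let $\sigma_1,\dots,\sigma_m$ be pairwise disjoint segments, and let $s_i,t_i$ be the two ends of $\sigma_i$, in either order. Put $s_{m+1}=s_1$. If $T$ is $(3m-2)$-optimal, then
\[
\sum_{i=1}^m|\sigma_i|\le\sum_{i=1}^md(t_i,s_{i+1})+2(m-1)~.
\]
\end{lemma}
\begin{proof}
Let $\Delta=\sum_i|\sigma_i|-\sum_id(t_i,s_{i+1})$. Delete from $T$ the $m'\le m$ edges whose routes carry the segments. Regard these routes as separate paths, and cut the segments out of them. What remains of the routes is a collection of \emph{pieces}, some of which may have length $0$. For each $i$, add a \emph{link} from $t_i$ to $s_{i+1}$ along a shortest path in $G$.

Each of the $2m$ segment ends now meets exactly one piece and one link. So the pieces and links concatenate into $m'$ walks that pair up the $2m'$ ends of the deleted tour edges, and possibly some additional closed walks, which we discard. Replace each of the $m'$ walks by a single edge between its endpoints. Together with the remaining edges of $T$, this is a $2$-regular multigraph $T'$ on $V$ with $w(T')\le w(T)-\Delta$. The deletion split $T$ into $m'$ paths, and each of them lies on one cycle of $T'$. Thus $T'$ has at most $m'$ cycles.

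As long as there are at least two cycles, the connectivity of $G$ provides an edge $\{u,v\}\in E$ joining two of them. Choose edges $\{u,u'\}$ and $\{v,v'\}$ on these two cycles (possibly loops), and replace them by $\{u,v\}$ and $\{u',v'\}$. This merges the cycles. It adds at most $2$ to the weight, because $d(u',v')\le d(u',u)+1+d(v,v')$.

After at most $m-1$ merges we have a tour of weight at most $w(T)-\Delta+2(m-1)$. It misses at most $m+2(m-1)=3m-2$ edges of $T$, so it is not lighter than $T$. Hence $\Delta\le2(m-1)$.
\end{proof}

\section{Proof of Main Result}

Let $C\subseteq V$ be a set of \emph{centers}, and let $g\ge2$ be an even integer. We say that $C$ \emph{covers} the position $\pi$ \emph{at scale $g$} if $d(v(\pi),C)\le g/2-1$. Let $U(C,g)$ be the number of positions that are not covered. In particular,
\[
U(V,2)=0\qquad\text{and}\qquad U(\emptyset,g)=w(T)~.
\]
Our main tool discards almost all the centers, while leaving few additional positions uncovered.

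\begin{theorem}\label{thm:tech}
Let $q\ge2$ and $z\ge2$ be integers, and let $T$ be $(6q-8)$-optimal. For every $C\subseteq V$ and every even $g\ge2$, there is a set $C'\subseteq C$ such that
\[
|C'|\le|C|/z^{q-1}\qquad\text{and}\qquad U(C',8qg)\le2\,U(C,g)+g\cdot(z|C|+2n)~.
\]
\end{theorem}

Small values of $k$ and the lower bound are handled by the next two statements.

\begin{theorem}\label{thm:two}
Every $2$-optimal tour $T$ has weight $w(T)=O\big(n\cdot(\log n/\log\log n)^2\big)$.
\end{theorem}

\begin{proposition}[{\cite[Lemma 6.4]{Z20}}]\label{prop:lower}
For all integers $k,f\ge2$, there is a graph with at most $4(2f)^{2kf}$ vertices that has a $k$-optimal tour of weight at least $(f/4)\cdot\OPT$.
\end{proposition}

We first derive Theorem~\ref{thm:main} from these three statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $y\ge2$ and that $y$ is nondecreasing in $n$. For the upper bound it therefore suffices to show that $w(T)=O(n\cdot y^{\alpha_k})$ for a $k$-optimal tour $T$ on exactly $n$ vertices. For $k\le45$ this follows from Theorem~\ref{thm:two}.

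Let $k\ge46$ and $q=\lfloor(k+8)/6\rfloor$, so that $6q-8\le k<6q$. Let $D=\lceil\sqrt x\,\rceil$, and note that $2\le D=O(y)$. Apply Theorem~\ref{thm:tech} with $C=V$, $g=2$, $z=D$, and with $2$ in place of $q$. We obtain a set $C_1$ and a scale $g_1=32$ with
\[
|C_1|\le n/D\qquad\text{and}\qquad U_1:=U(C_1,g_1)\le2(Dn+2n)\le4Dn~.
\]

Let $a=\lceil\log_q(12y)\rceil\ge1$. Put $q_a=\lceil12y/q^{a-1}\rceil$, and $q_i=q$ for all other $i\in\{1,\dots,a+1\}$. Then $2\le q_a\le q$, and the product $Q=q_1\cdots q_a$ lies in $[12y,24y]$. Define
\[
z_1=D~,\qquad z_{i+1}=z_i^{\,q_i}~,\qquad g_{i+1}=8q_ig_i~.
\]
For $i=1,\dots,a+1$, let $C_{i+1}$ be the set obtained from Theorem~\ref{thm:tech} with parameters $q_i,z_i,C_i,g_i$, and let $U_{i+1}=U(C_{i+1},g_{i+1})$. By induction $|C_i|\le n/z_i$, and therefore
\begin{equation}\label{eq:rec}
U_{i+1}\le2U_i+3ng_i~.
\end{equation}
At the end of the process,
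\[
\log z_{a+2}=Q\cdot q\cdot\log D>12y\cdot\frac k6\cdot\frac{\log x}2=kx\ge\log n~.
\]
Thus $C_{a+2}$ is empty, and $U_{a+2}=w(T)$. Unrolling \eqref{eq:rec}, and using $g_{i+1}\ge16g_i$ and $g_{a+1}=32\cdot8^aQ$, we get
\[
w(T)\le2^{a+1}U_1+3n\sum_{i=1}^{a+1}2^{a+1-i}g_i\le2^{a+3}Dn+6n\cdot g_{a+1}=O(n\cdot8^a\cdot y)~.
\]
Finally, $8^a\le8\cdot(12y)^{3/\log q}=O(y^{3/\log q})$, which proves the upper bound.

For the lower bound we may assume that $y\ge8$, since $\rho_k(n)\ge1$. Then $x=(\log n)/k$. Take $f=\lfloor y/4\rfloor\ge2$. As $2f\le x$,
\[
\log\big(4(2f)^{2kf}\big)\le2+2k\cdot\frac{x}{4\log x}\cdot\log x=2+\frac{\log n}2\le\log n~,
\]
and Proposition~\ref{prop:lower} gives $\rho_k(n)\ge f/4=\Omega(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}}

\paragraph{Overview:} We build a multigraph $K$ on the centers, in which a tour edge of weight $\ell$ is represented by up to $\ell/g$ edges. Lemma~\ref{lem:exchange} shows that $K$ has high girth. In the dense part of $K$ all balls are then large, so a small set of centers is close to all of it. The sparse part accounts for few positions.

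\paragraph{Construction of the Graph $K$:} Write $U=U(C,g)$ and $j=q-1$. For every position $\pi$ that $C$ covers at scale $g$, fix a center $c(\pi)\in C$ with $d(v(\pi),c(\pi))\le g/2-1$. Call a segment of length $g$ \emph{good} if both of its end positions are covered, and \emph{bad} otherwise. A position is an end position of at most two segments of length $g$, so at most $2U$ segments are bad.

For $o\in\{0,\dots,g-1\}$, let $\mathcal S_o$ be the family of all segments of length $g$ that start at a position $(e,p)$ with $p\equiv o\pmod g$. The segments within one family are pairwise disjoint. By averaging, some family $\mathcal S=\mathcal S_o$ has at most $2U/g$ bad segments. The multigraph $K$ has vertex set $C$. For each good segment of $\mathcal S$, with end positions $\pi$ and $\pi'$, it has an edge $\{c(\pi),c(\pi')\}$. By the triangle inequality,
\begin{equation}\label{eq:edge}
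d(c,c')<2g\qquad\text{for every edge $\{c,c'\}$ of $K$.}
\end{equation}

\begin{lemma}\label{lem:girth}
The girth of $K$ is larger than $2j$. In particular, $K$ is simple.
\end{lemma}
\begin{proof}
Suppose that $K$ has a cycle with $m\le2j$ edges, and let $\sigma_1,\dots,\sigma_m$ be the corresponding segments in cyclic order. They are distinct members of $\mathcal S$, hence pairwise disjoint. Name their ends $s_i,t_i$ in the direction of the cycle. Then $t_i$ and $s_{i+1}$ are both within distance $g/2-1$ of the same center, so $d(t_i,s_{i+1})\le g-2$. Since $3m-2\le6q-8$, Lemma~\ref{lem:exchange} applies, and gives
\[
mg\le m(g-2)+2(m-1)=mg-2~,
\]
a contradiction.
\end{proof}

\paragraph{Choosing the New Centers:} Repeatedly delete from $K$ a vertex whose current degree is at most $z$, and let $K^\circ$ be the graph that remains (possibly empty). At most $z|C|$ edges are deleted, and every vertex of $K^\circ$ has degree at least $z+1$. Let $C'$ be a maximal set of vertices of $K^\circ$ whose pairwise distances in $K^\circ$ exceed $2j$.

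\begin{proposition}\label{prop:few}
$|C'|\le|C|/z^j$.
\end{proposition}
\begin{proof}
At least $z^j$ non-backtracking walks of length $j$ start at each vertex of $K^\circ$. By Lemma~\ref{lem:girth} they end at distinct vertices. So every ball of radius $j$ in $K^\circ$ has at least $z^j$ vertices, and the balls around the members of $C'$ are disjoint.
\end{proof}

We say that the segment from $(e,p)$ to $(e,p+g)$ \emph{owns} the $g$ positions $(e,p),\dots,(e,p+g-1)$.

\begin{proposition}\label{prop:cover}
If the edge of a good segment $\sigma\in\mathcal S$ belongs to $K^\circ$, then $C'$ covers at scale $8qg$ every position that $\sigma$ owns.
\end{proposition}
\begin{proof}
The vertex of such a position is within distance $g$ of the tail of $\sigma$, which is within distance $g/2$ of a vertex of $K^\circ$. By the maximality of $C'$, that vertex is joined to $C'$ by at most $2j$ edges of $K^\circ$. Using \eqref{eq:edge}, the total distance is at most $g+g/2+4jg=(4q-5/2)g\le4qg-1$.
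\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
The bound on $|C'|$ is Proposition~\ref{prop:few}. By Proposition~\ref{prop:cover}, a position that $C'$ does not cover at scale $8qg$ is of one of three kinds.
\begin{itemize}
\item It is owned by a bad segment of $\mathcal S$. There are at most $g\cdot2U/g=2U$ such positions.
\item It is owned by a good segment of $\mathcal S$ whose edge was deleted. There are at most $g\cdot z|C|$ such positions.
\item It is owned by no segment of $\mathcal S$. It is then among the first $g$ or the last $g$ positions of its route, so there are at most $2gn$ such positions.
\end{itemize}
Adding the three bounds proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\paragraph{Overview:} We define random moves $W_0,W_1,\dots$ on the positions, where $W_i$ travels a distance less than $4^i$ in $G$. The move $W_{i+1}$ consists of two copies of $W_i$ separated by one segment. That segment is long enough for Observation~\ref{ob:two} to identify its route from the two endpoints of the move. So almost no randomness is lost when the two copies are combined.

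\paragraph{Construction of the Moves:} Let $f=w(T)/n$. We may assume that $f\ge64$. Let $\lambda=4^h$ be the largest power of $4$ that is at most $f/2$, so $2^h>\sqrt{f/8}$. Let $\Omega$ be the set of positions $(e,p)$ with $p<\lambda\lfloor w(e)/\lambda\rfloor$. Fewer than $\lambda$ positions of each route are omitted, so $|\Omega|\ge fn/2$.

For $0\le i<h$ let $\ell_i=2\cdot4^i$, and define
\[
S_i(e,p)=\begin{cases}(e,p+\ell_i)&\text{if $\lfloor p/\ell_i\rfloor$ is even,}\\(e,p-\ell_i)&\text{otherwise.}\end{cases}
\]
Since $2\ell_i$ divides $\lambda$, the map $S_i$ is a permutation of $\Omega$. The move $W_0$ takes $\pi\in\Omega$ to a uniformly random $\pi'\in\Omega$ with $v(\pi')=v(\pi)$. The move $W_{i+1}$ applies $W_i$, then $S_i$, and then $W_i$ again with fresh randomness.

\begin{observation}\label{ob:moves}
For $0\le i\le h$, the move $W_i$ preserves the uniform distribution on $\Omega$. If it can take $\pi$ to $\pi'$, then $d(v(\pi),v(\pi'))\le4^i-1$.
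\end{observation}
\begin{proof}
Both claims hold for $W_0$, and follow by induction, since $S_i$ is a permutation and $2(4^i-1)+\ell_i\le4^{i+1}-1$.
\end{proof}

Let $H_i$ be the conditional Shannon entropy $H(Y\mid X)$, where $X$ is uniform in $\Omega$ and $Y$ is obtained from $X$ by $W_i$.

\begin{lemma}\label{lem:entropy}
For $0\le i<h$ we have $H_{i+1}\ge2H_i-2(i+1)$.
\end{lemma}
\begin{proof}
Let $X$ be uniform in $\Omega$. Obtain $A$ from $X$ by $W_i$, let $B=S_i(A)$, and obtain $Y$ from $B$ by $W_i$. Then $H(Y\mid X)=H_{i+1}$. The position $B$ is uniform and determines $A$, and $Y$ is independent of $X$ given $B$. Expanding $H(A,Y\mid X)$ in two ways,
\[
H_{i+1}+H(A\mid X,Y)=H(A\mid X)+H(Y\mid B)=2H_i~.
\]
It remains to show that for fixed values of $X$ and $Y$, there are at most $2\ell_i=4^{i+1}$ possible values of $A$.

Let $A,A'$ be two possible values that $S_i$ moves in the same direction (both forward or both backward), and let $B,B'$ be their images. By Observation~\ref{ob:moves},
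\[
d(v(A),v(A'))\le\ell_i-2\qquad\text{and}\qquad d(v(B),v(B'))\le\ell_i-2~.
\]
Consider the segment between $A$ and $B$, and the segment between $A'$ and $B'$. Both have length $\ell_i$. One of the two displayed distances is between their tails, and the other is between their heads. By Observation~\ref{ob:two} the segments must belong to the same tour edge. By \eqref{eq:geo}, the indices of $A$ and $A'$ then differ by at most $\ell_i-2$. So each of the two directions accounts for fewer than $\ell_i$ values of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $m_u$ be the number of positions $\pi\in\Omega$ with $v(\pi)=u$. By the convexity of $t\log t$,
\[
H_0=\sum_{u\in V}\frac{m_u}{|\Omega|}\log m_u\ge\log\frac{|\Omega|}n\ge\log f-1~.
\]
Lemma~\ref{lem:entropy} can be rewritten as $H_{i+1}-2(i+1)-4\ge2(H_i-2i-4)$. Therefore
\[
H_h\ge2^h(H_0-4)\ge\sqrt{f/8}\cdot(\log f-5)~.
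\]
On the other hand, $H_h\le\log|\Omega|\le\log w(T)\le2\log n$. As $f\ge64$, this gives $\sqrt f\log f=O(\log n)$, that is, $f=O((\log n/\log\log n)^2)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Since we need Zhong's bound for growing $k$, we include a proof, using essentially his construction. For all integers $\delta,\gamma\ge3$ there is a $\delta$-regular graph of girth at least $\gamma$ with at most $2\delta^\gamma$ vertices \cite[Chapter III, Theorem 1.4$'$]{B04}. Passing to a component, let $\Gamma$ be a connected $2f$-regular graph of girth at least $2kf$ on $N\le2(2f)^{2kf}$ vertices.

\begin{observation}\label{ob:join}
If two edge sets $F,J\subseteq E(\Gamma)$ have the same odd degree vertices and $|F|\le kf$, then $|J|\ge|F|$.
\end{observation}
\begin{proof}
Otherwise their symmetric difference is nonempty, has all degrees even, and has fewer than $2kf$ edges. It would contain a cycle shorter than the girth.
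\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $u_0,u_1,\dots,u_{fN}=u_0$ be an Euler circuit of $\Gamma$. Form $G$ by attaching a new leaf to $u_{if}$ for each $0\le i<N$. Then $G$ has $2N$ vertices, and $\OPT\le4N$. Let $\bar u=u$ for a vertex $u$ of $\Gamma$, and let $\bar u$ be the neighbor of $u$ for a leaf $u$. Every tour has two edges at each leaf, so its weight is $2N$ plus the sum of $d_\Gamma(\bar u,\bar v)$ over its edges $\{u,v\}$.

Let $T$ follow the Euler circuit, visiting the $i$-th leaf at time $if$ and each vertex of $\Gamma$ at its first occurrence, with ties broken arbitrarily. Each edge of $T$ corresponds to a trail of at most $f$ edges in $\Gamma$, and these trails partition $E(\Gamma)$. By Observation~\ref{ob:join} each trail is a shortest path. Hence $w(T)=(f+2)N\ge(f/4)\cdot\OPT$.

Suppose that at most $k$ edges of $T$ are replaced so as to give another tour. Let $F$ be the union of the trails of the removed edges. Let $J$ be the sum modulo $2$ of shortest $\bar u$--$\bar v$ paths in $\Gamma$, one for each added edge $\{u,v\}$. Every vertex of $G$ gains as many tour edges as it loses, so $F$ and $J$ have the same odd degree vertices. The weight increases by at least $|J|-|F|$, which is nonnegative by Observation~\ref{ob:join}. Thus $T$ is $k$-optimal.
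\end{proof}

\section{Fixed Values of $k$}\label{sec:open}

For fixed $k$, Theorem~\ref{thm:main} places the exponent of the approximation ratio between $1$ and $\alpha_k$, and we have not closed this gap. The loss has a single source. Each application of Theorem~\ref{thm:tech} multiplies the scale by $8q$, but multiplies $\log z_i$ only by $q$. The constant $8$ can presumably be lowered. However, our exchange argument needs the segments to be at least as long as the links between them, so we do not see how to bring it down to $1$. When $k\ge\log^\eps n$ there are only $O(1/\eps)$ applications, which is why the bound is tight in that range.

\begin{question}
Is there a fixed $k$ for which $\rho_k(n)=O(\log n/\log\log n)$?
\end{question}

A negative answer would need new examples for every $k$, and by Theorem~\ref{thm:main} they could exceed this bound by a factor of at most $(\log n)^{O(1/\log k)}$.

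\end{document}
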